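\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Ou}{{\mathcal O}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\WF}{\operatorname{WF}_h}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sub}{sub}

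\title[Sharp counting of surface plasmons]{Sharp counting of surface plasmons in cavities with and without trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the surface plasmons of a smooth cavity in $\R^d$ filled with a metamaterial of negative index. For non-trapping cavities, Fang and Galkowski showed that the counting function is $c_0\lambda^{d-1}+o(\lambda^{d-1})$. We prove that, up to superpolynomially small errors, the plasmon resonances are the eigenvalues of one self-adjoint pseudodifferential operator on the interface. This gives the optimal remainder $O(\lambda^{d-2})$ and an explicit second term. We then remove the non-trapping hypothesis: the same conclusions hold for every smooth cavity, provided that the contrast avoids a set of Hausdorff dimension zero. Finally, we show that for inhomogeneous media some contrasts must be excluded. In every dimension trapping can destroy the leading term, and in odd dimensions it can destroy the surface plasmons altogether.
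\end{abstract}
\maketitle

\section{Introduction}

The interface between an ordinary medium and a metamaterial of negative index can carry waves which oscillate along it and decay within a wavelength on both sides. On a bounded cavity these waves produce scattering resonances very close to the real axis, called surface plasmons. Fang and Galkowski~\cite{FG} proved a Weyl law for them, assuming that no billiard trajectory outside the cavity is trapped. In this article we locate the individual resonances, obtain the optimal form of the Weyl law, and determine how far the dynamical assumption can be removed.

Let $\Omega_\I\subset\R^d$, $d\ge2$, be a bounded open set with smooth boundary $\Gamma$ and outward normal $\nu$, such that $\Omega_\Ou:=\R^d\setminus\overline{\Omega_\I}$ is connected. We begin with a model problem and postpone general coefficients to Section~\ref{s:general}. Given an index $n\in C^\infty(\overline{\Omega_\I};(0,\infty))$ with $n|_\Gamma>1$, a number $\lambda$ with $\Re\lambda>0$ is a \emph{resonance} if the system
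\begin{equation}\label{e:model}
\begin{cases}
(\operatorname{div}n^{-1}\nabla-\lambda^2)u_\I=0&\text{in }\Omega_\I,\\
(-\Delta-\lambda^2)u_\Ou=0&\text{in }\Omega_\Ou,\\
u_\Ou=u_\I,\quad \partial_\nu u_\Ou=-n^{-1}\partial_\nu u_\I&\text{on }\Gamma
\end{cases}
\end{equation}
has a non-zero outgoing solution $u=(u_\I,u_\Ou)$, a \emph{resonant state}. Outgoing means that $u_\Ou=R_0(\lambda)g$ near infinity, where $R_0(\lambda)$ is the free outgoing resolvent and $g$ has compact support. Resonances are always listed according to their multiplicity.

\begin{defn}\label{d:plasmon}
A sequence $\cS=\{\lambda_j\}$ of resonances with $\Re\lambda_j\to\infty$ and $\Im\lambda_j=O(|\lambda_j|^{-\infty})$ is a \emph{weak surface plasmon} if every choice of corresponding resonant states $u_j$ satisfies, as $j\to\infty$,
\begin{equation}\label{e:local}
\|\psi u_j\|_{L^2(\R^d)}=O(|\lambda_j|^{-\infty})\|u_j\|_{L^2(\Gamma)}\quad\text{for all }\psi\in C_c^\infty(\R^d\setminus\Gamma).
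\end{equation}
It is a \emph{surface plasmon} if in addition, for a ball $B\supset\overline{\Omega_\I}$,
\begin{equation}\label{e:skin}
\|u_j\|_{L^2(\Omega_\Ou\cap B)}=O(|\lambda_j|^{-1/2})\|u_j\|_{L^2(\Gamma)}.
\end{equation}
A surface plasmon is \emph{maximal} if it contains all but finitely many terms of every other one. We write $N_\cS(\lambda):=\#\{j:\Re\lambda_j\le\lambda\}$.
\end{defn}

The weak notion is the one used in~\cite{FG}, and the two notions coincide for non-trapping cavities by~\cite[Lemma 5.10]{FG}. Condition~\eqref{e:skin} says that the states occupy a layer one wavelength thick. When trapping is allowed, it serves to distinguish plasmons from whispering gallery waves along concave parts of $\Gamma$. A maximal surface plasmon is unique up to finitely many terms.

Let $\mathsf H$ be the sum of the principal curvatures of $\Gamma$, positive for a ball, and let $\mathsf v$ be the volume of the unit ball in $\R^{d-1}$. Put
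\begin{equation}\label{e:constants}
\begin{aligned}
c_0&=\frac{\mathsf v}{(2\pi)^{d-1}}\int_\Gamma\Big(\frac n{n-1}\Big)^{\frac{d-1}2}dS,\\
c_1&=\frac{\mathsf v}{2(2\pi)^{d-1}}\int_\Gamma\frac{n^{(d-1)/2}}{(n-1)^{d/2}}
\Big[\Big(n+\frac1n-d\Big)\mathsf H+\frac{(d-1)\partial_\nu n}{2n^2}\Big]dS.
\end{aligned}
\end{equation}
Our first theorem replaces the remainder $o(\lambda^{d-1})$ of~\cite[Theorem 1.5]{FG} by the optimal one.

\begin{theorem}\label{t:simple1}
Suppose that $\Omega_\I$ is non-trapping. Let $M>0$ and let $\cS$ consist of the resonances of~\eqref{e:model} in $\{\Re\lambda\ge1,\ \Im\lambda\ge-M\}$. Then
\begin{equation}\label{e:sharp}
N_\cS(\lambda)=c_0\lambda^{d-1}+O(\lambda^{d-2}).
\end{equation}
If $d\ge3$ and the periodic geodesics of the metric $\frac n{n-1}|dx|^2$ on $\Gamma$ have Liouville measure zero, then
\begin{equation}\label{e:twoterm}
N_\cS(\lambda)=c_0\lambda^{d-1}+c_1\lambda^{d-2}+o(\lambda^{d-2}).
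\end{equation}
For a ball with constant $n$, \eqref{e:twoterm} holds for no value of $c_1$, so~\eqref{e:sharp} cannot be improved.
\end{theorem}

Next, we drop every assumption on the billiard flow.

\begin{theorem}\label{t:simple2}
For every $\Omega_\I$ and every $n_0\in C^\infty(\overline{\Omega_\I};(0,\infty))$ there is a set $\cZ\subset\R$ of Hausdorff dimension zero with the following property. If $t\notin\cZ$ and $n=tn_0$ satisfies $n|_\Gamma>1$, then~\eqref{e:model} has a maximal surface plasmon $\cS$. It satisfies~\eqref{e:sharp}, and it satisfies~\eqref{e:twoterm} under the same condition on the geodesics of $\Gamma$.
\end{theorem}

In particular, the sharp law holds for an arbitrary smooth cavity and almost every constant index $n>1$. Both theorems follow from a description of the individual resonances modulo $O(\lambda^{-\infty})$, given in Theorems~\ref{t:nontrap} and~\ref{t:generic}. Theorem~\ref{t:counter} shows that the exceptional set cannot be removed in the general setting.

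\medskip
\noindent{\bf Relation with earlier work on surface waves:}
Carvalho and Moitier~\cite{CM} constructed plasmonic quasimodes in the plane, and Colin de Verdi\`ere~\cite{CdV25} treated all dimensions. Quasimodes give lower bounds on the number of resonances~\cite{TZ,St99}, but they need not be close to true modes~\cite{Ar}. The closest result to ours is~\cite{FG}, where localization of the true resonant states and the leading term in~\eqref{e:sharp} are proved for non-trapping cavities. We use estimates from that paper in the non-trapping case.

Rayleigh waves in elasticity are an older analogue. Sj\"ostrand and Vodev~\cite{SV} counted the Rayleigh resonances with remainder $O(\lambda^{d-2})$ for a class of obstacles containing the strictly convex ones. The reduction of the quasimode problem to a first order operator on the boundary is due to Cardoso--Popov~\cite{CP}, Stefanov~\cite{St00} and Hansen~\cite{Han}, and Lemma~\ref{l:normal} adapts it to plasmons.

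Separating two families of modes by the speed at which their frequencies move is an idea that goes back to Hassell~\cite{Has}; see also~\cite{CdV09,Go}. Polynomial resolvent bounds under strong trapping, for most frequencies or most wave speeds, appear in~\cite{LSW,SWZ}. Here a bound of this kind is needed at all the plasmon frequencies simultaneously, and these frequencies move with the parameter.

\subsection{General metrics and densities}\label{s:general}
We work in the setting of~\cite[\S1.1]{FG}. For $\bullet=\I,\Ou$, let $g_\bullet$ be a smooth metric and $\rho_\bullet$ a smooth positive function on $\overline{\Omega_\bullet}$, with $g_\Ou$ Euclidean and $\rho_\Ou=1$ near infinity. Let $\nu_\bullet$ be the outward $g_\bullet$-unit normal of $\Omega_\bullet$. Define $\Delta_\bullet$, $dm_\bullet$, the measure $dS$ on $\Gamma$, and the function $\beta>0$ on $\Gamma$ by
\[
\Delta_\bullet=\rho_\bullet^{-1}\operatorname{div}_{g_\bullet}\rho_\bullet\nabla_{g_\bullet},\quad
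dm_\bullet=\rho_\bullet\,d\!\vol_{g_\bullet},\quad
dS=\rho_\Ou\,d\!\vol_{g_\Ou,\Gamma},\quad
\beta\,dS=\rho_\I\,d\!\vol_{g_\I,\Gamma}.
\]
On $\cH=L^2(\Omega_\I,dm_\I)\oplus L^2(\Omega_\Ou,dm_\Ou)$ consider $P=\Delta_\I\oplus(-\Delta_\Ou)$ with domain
\[
\cD=\{u\in H^2(\Omega_\I)\oplus H^2(\Omega_\Ou):\ u_\I=u_\Ou\text{ and }[u]=0\text{ on }\Gamma\},\qquad
[u]:=\partial_{\nu_\Ou}u_\Ou-\beta\partial_{\nu_\I}u_\I.
\]
Let $|\xi|_\bullet$ be the norm on $T^*\Gamma$ induced by $g_\bullet$. We always assume the plasmon condition of~\cite{FG}:
\begin{equation}\label{e:p}
p(x,\xi)^2:=\frac{|\xi|_\Ou^2-\beta^2|\xi|_\I^2}{1+\beta^2}>0\quad\text{on }T^*\Gamma\setminus0,
\end{equation}
and we take $p>0$. Then $P$ is self-adjoint and is a black box Hamiltonian~\cite[Appendix A]{FG}. Its resonances are the poles of the continuation of $(P-\lambda^2)^{-1}$ from $\Im\lambda>0$, the multiplicity being the rank of the residue, and Definition~\ref{d:plasmon} applies unchanged. Problem~\eqref{e:model} has a Euclidean exterior and
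\begin{equation}\label{e:dictionary}
g_\I=n|dx|^2,\qquad\rho_\I=n^{-d/2},\qquad\beta=n^{-1/2},\qquad p^2=(1-n^{-1})|\xi|^2.
\end{equation}

In Lemma~\ref{l:normal} we construct, from the Taylor series of the coefficients at $\Gamma$, a classical self-adjoint pseudodifferential operator $A$ of order one on $\Gamma$, with principal symbol $p$ and an explicit subprincipal symbol. It does not depend on the frequency. Let $\mu_1\le\mu_2\le\cdots$ be its eigenvalues. The property we are after is
\begin{equation}\label{W}\tag{W}
\text{there is a maximal surface plasmon $\{\lambda_j\}_{j\ge j_0}$ with $\lambda_j=\mu_j+O(j^{-\infty})$.}
\end{equation}

\begin{theorem}\label{t:nontrap}
If $(\Omega_\Ou,g_\Ou)$ is non-trapping, then~\eqref{W} holds. For each $M>0$, the $\lambda_j$ include all but finitely many of the resonances in $\{\Re\lambda\ge1,\ \Im\lambda\ge-M\}$.
\end{theorem}

Our main theorem allows an arbitrary exterior.

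\begin{theorem}\label{t:generic}
Fix any $(\Omega_\Ou,g_\Ou,\rho_\Ou)$. Let $(g_\I,\rho_\I)$ depend smoothly on $t$ in an open interval, with~\eqref{e:p} valid for each $t$ and $\partial_tp>0$ on $T^*\Gamma\setminus0$. Then~\eqref{W} holds for all $t$ outside a set of Hausdorff dimension zero.
\end{theorem}

Any coefficients satisfying~\eqref{e:p} lie in such a family, obtained by replacing $\rho_\I$ with $e^{-t}\rho_\I$ for small $|t|$. Property~\eqref{W} has the following consequence, which sharpens~\cite[Theorem 1.14]{FG}.

\begin{theorem}\label{t:count}
Suppose that~\eqref{W} holds, let $\cS$ be a maximal surface plasmon, and put
\begin{equation}\label{e:c01}
c_0=\frac1{(2\pi)^{d-1}}\int_{p\le1}dx\,d\xi,\qquad
c_1=-\frac{d-1}{(2\pi)^{d-1}}\int_{p\le1}\sub A\,dx\,d\xi.
\end{equation}
Then~\eqref{e:sharp} holds. If $d\ge3$ and the periodic orbits of the Hamiltonian flow of $p$ have measure zero, then~\eqref{e:twoterm} holds.
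\end{theorem}

One might hope that the Weyl law holds with no exceptions. This is false, even for the leading term and for the weak notion of surface plasmon.

\begin{theorem}\label{t:counter}
For every $d\ge2$ there are rotationally symmetric coefficients satisfying~\eqref{e:p}, with $\Omega_\I$ a ball, for which the following holds. If $d$ is odd, there is no weak surface plasmon. If $d$ is even, every weak surface plasmon $\cS$ satisfies $N_\cS(\lambda)\le(\frac12+o(1))c_0\lambda^{d-1}$.
\end{theorem}

\begin{rem}
The exterior metric in Theorem~\ref{t:counter} is not flat near $\Gamma$. We do not know whether exceptional values actually occur in the model problem~\eqref{e:model}.
\end{rem}

\subsection{Outline and main ideas of the proofs}
Put $h=1/\lambda$. In the elliptic region $\{|\xi|_\Ou>1\}$, the difference of the two Dirichlet-to-Neumann maps is a pseudodifferential operator. Its symbol vanishes only on $\Sigma=\{p=1\}$, and near $\Sigma$ it is congruent to $hA-1$. The eigenfunctions of $A$ therefore give quasimodes of $P$. Every other quasimode is a combination of these plus a \emph{bulk} quasimode, whose trace is microlocalized in $\{|\xi|_\Ou\le1\}$. Using complex scaling, we show that~\eqref{W} holds as soon as there is no non-trivial bulk quasimode at the frequencies $\mu_j$. A non-trapping cavity has none at any frequency.

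With trapping, bulk quasimodes may be far more numerous than plasmons. However, their traces are small, so they barely feel a change of the material inside the cavity. We show that their frequencies are approximated by the eigenvalues of an auxiliary self-adjoint problem, and that these frequencies move with speed at most $\e\lambda$ as $t$ varies. The $\mu_j$ move with speed at least $c\lambda$. Each of the polynomially many pairs of curves is therefore $\lambda^{-N}$-close only on a single interval of length $O(\lambda^{-N})$, and Theorem~\ref{t:generic} follows.

For Theorem~\ref{t:counter} we arrange the opposite situation. Outside the cavity we place a harmonic well whose levels coincide with the plasmon frequencies. The tunnelling between the well and the interface is exponentially weak, so the coincidence has to be exponentially accurate. We achieve this by making the interior a mirror image of the barrier, in the spirit of complementary media (see~\cite{Ng}).

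\subsection{Organization of the paper}
Section~\ref{s:prelim} contains notation and two estimates. The operator $A$ is constructed in Section~\ref{s:interface}, and quasimodes are classified in Section~\ref{s:quasi}. Theorems~\ref{t:nontrap} and~\ref{t:generic} are proved in Section~\ref{s:proofs}, and Theorems~\ref{t:count}, \ref{t:simple1} and~\ref{t:simple2} in Section~\ref{s:count}. Section~\ref{s:counter} proves Theorem~\ref{t:counter}.

\section{Preliminaries}\label{s:prelim}

\subsection{Semiclassical notation}
Let $\lambda$ be a large parameter, possibly restricted to a sequence. A quantity is \emph{negligible} if it is $O(|\lambda|^{-N})$ for all $N$, and \emph{tempered} if it is $O(|\lambda|^N)$ for some $N$. We write $a\equiv b$ if $a-b$ is negligible. For functions this refers to the $L^2$ norm unless another norm is named, and for operators to all $C^k$ norms of the kernel. By interpolation, a function which is negligible in $L^2$ and tempered in $H^s$ is negligible in $H^{s'}$ for $s'<s$. Sobolev norms of $u=(u_\I,u_\Ou)$ are taken separately on the two sides, $\gamma u$ is the trace on $\Gamma$, and $L^2(\Gamma)=L^2(\Gamma,dS)$.

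We denote by $\Psi^k_h$ the semiclassical pseudodifferential operators of order $k$ on $\Gamma$ whose symbols have expansions in powers of $h$; see~\cite{Zw} and~\cite[Appendix E]{DZ}. The principal symbol is $\sigma$, and $\sub$ is the subprincipal symbol, with functions and half-densities identified through $dS$. Wavefront sets are subsets of the fiber-compactified cotangent bundle. Asymptotic series in $h$ are summed with cutoffs $\chi(h/\e_k)$, so that $h\partial_h$ preserves the symbol estimates.

If $A$ is a classical self-adjoint operator of order one with principal symbol $p>0$, then, microlocally away from the zero section, $hA$ belongs to $\Psi_h^1$ and has the same principal and subprincipal symbols as $A$. A normalized eigenfunction with eigenvalue $1/h$ is microlocalized on $\{p=1\}$, and there are $O(\lambda^{d-1})$ eigenvalues below $\lambda$.

\subsection{The operator in normal coordinates}
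On each side of $\Gamma$ we fix a collar with normal coordinates $(y,x)$, where $y\ge0$ is the $g_\bullet$-distance to $\Gamma$. Then $\partial_{\nu_\bullet}=-\partial_y$ and
\begin{equation}\label{e:normalcoord}
dm_\bullet=J_\bullet\,dy\,dS,\qquad
\Delta_\bullet=\partial_y^2+(\partial_y\log J_\bullet)\partial_y+\Delta_{\bullet,y}.
\end{equation}
Here $\Delta_{\bullet,y}$ is a differential operator on $\Gamma$ with real coefficients and principal symbol $-|\xi|^2_{\bullet,y}$. We have $J_\Ou=1$ on $\Gamma$, and $\Delta_\Gamma:=\Delta_{\Ou,0}$ is self-adjoint and non-positive on $L^2(\Gamma)$. If $u,\tilde u$ are $H^2$ on both sides and have matching traces, Green's formula reads
\begin{equation}\label{e:green}
\langle Pu,\tilde u\rangle-\langle u,P\tilde u\rangle=\langle\gamma u,[\tilde u]\rangle-\langle[u],\gamma\tilde u\rangle.
\end{equation}
Fix $r_0$ so that $B(0,r_0)$ contains $\overline{\Omega_\I}$, the collars, and the set where the coefficients are not Euclidean. From now on $B=B(0,r_0+3)$ and $D=\Omega_\Ou\cap B$. In view of~\eqref{e:local}, the choice of ball in~\eqref{e:skin} is immaterial.

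\subsection{Complex scaling}\label{s:scaling}
Let $P_\theta:\cD\to\cH$ be obtained from $P$ by radial complex scaling through a small fixed angle outside a ball $B_1\supset\overline B$, which may be taken as large as we wish. We use the following facts from~\cite{SZ} and~\cite[\S4.5]{DZ}. For $\lambda$ in a conic neighborhood of $(0,\infty)$, the operator $P_\theta-\lambda^2$ is Fredholm of index zero. The multiplicity of $\lambda$ as a resonance equals the algebraic multiplicity of $\lambda^2$ as an eigenvalue of $P_\theta$, and in $B_1$ the eigenfunctions coincide with the resonant states. Since $P$ and $P_\theta$ are closed on $\cD$,
\begin{equation}\label{e:graph}
\|u\|_{H^2}\le C(\|Pu\|+\|u\|),\qquad\|u\|_{H^2}\le C(\|P_\theta u\|+\|u\|),\qquad u\in\cD.
\end{equation}
For large real $\lambda$, the free scaled resolvent $R_{0,\theta}(\lambda):L^2\to H^2$ has tempered norm~\cite[Theorem 1.7]{GLS}, and $R_{0,\theta}(\lambda)g=R_0(\lambda)g$ in $B_1$ if $\supp g\subset B_1$.

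The next lemma is a form of the familiar fact that a long-lived state is small far from the scatterer; compare~\cite{Bu,St99}.

\begin{lem}\label{l:far}
Let $\chi\in C_c^\infty(B)$ equal $1$ on $B(0,r_0+2)$. If $\lambda$ is real, $u\in\cD$, $\|u\|=1$ and $(P_\theta-\lambda^2)u\equiv0$, then $(1-\chi)u\equiv0$ and $(P-\lambda^2)\chi u\equiv0$.
\end{lem}

\begin{proof}
Take $\chi_0\in C_c^\infty(B(0,r_0+1))$ equal to $1$ near $\overline{B(0,r_0)}$. The function $g=[\Delta,\chi_0]u$ is tempered by~\eqref{e:graph}, and $(1-\chi_0)u\equiv R_{0,\theta}(\lambda)g$ in $H^2$. By Green's formula, the flux $\Im\int_{|x|=r_0+2}\bar u\,\partial_ru$ is negligible. Hence so is the flux of $R_0(\lambda)g$, which equals
\[
\Im\langle R_0(\lambda)g,g\rangle=c\lambda^{d-2}\int_{S^{d-1}}|\hat g(\lambda\omega)|^2d\omega,\qquad c>0.
\]
It follows that
\[
(R_0(\lambda)-R_0(\lambda)^*)g(x)=2ic\lambda^{d-2}\int_{S^{d-1}}e^{i\lambda x\cdot\omega}\hat g(\lambda\omega)\,d\omega
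\]
is negligible with all its derivatives. Off the diagonal, the kernels of $R_0(\lambda)$ and $R_0(\lambda)^*$ are $e^{\pm i\lambda|x-x'|}$ times symbols. Over $\{|x|>r_0+1\}$, the functions $R_0(\lambda)g$ and $R_0(\lambda)^*g$ are thus microlocalized in the disjoint sets $\{|\xi|=1,\ \pm x\cdot\xi>0\}$. Both are therefore locally negligible there, with all derivatives. Consequently $[\Delta,\chi]u\equiv0$. This gives the second claim, and $(1-\chi)u\equiv R_{0,\theta}(\lambda)[\Delta,\chi]u$ gives the first.
\end{proof}

\subsection{An estimate for the Dirichlet trace}
Let $X_{\delta,h}=1_{[0,1+\delta]}(-h^2\Delta_\Gamma)$. At the tangential frequencies selected by this projector, a solution of the exterior equation cannot decay within a bounded number of wavelengths when $\delta$ is small. The following lemma expresses this. It requires no boundary condition.

\begin{lem}\label{l:trace}
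For every $\e>0$ there are $\delta\in(0,1]$ and $C_\e,h_0>0$ such that, for $0<h<h_0$ and $u\in H^2(D)$,
\[
h\|X_{\delta,h}\gamma u\|^2\le\e\|u\|^2_{L^2(D)}+C_\e\|(h^2\Delta_\Ou+1)u\|^2_{L^2(D)}.
\]
\end{lem}

\begin{proof}
There is an absolute constant $C_0$ such that $|a(0)|^2\le C_0\int_0^1|a|^2$ whenever $a''+\omega a=0$ and $\omega\ge-1$. For bounded $\omega$ this follows by compactness, and for large $\omega$ from the almost orthogonality of $\cos(\sqrt\omega s)$ and $\sin(\sqrt\omega s)$. Let $s_0\ge1$ and $\delta=s_0^{-2}$. Rescaling and Duhamel's formula give, for all $a\in H^2(0,s_0)$,
\begin{equation}\label{e:ode}
|a(0)|^2\le\frac{2C_0}{s_0}\int_0^{s_0}|a|^2+C_{s_0}\int_0^{s_0}|a''+\omega a|^2,\qquad-\delta\le\omega\le1.
\end{equation}

Write $X=X_{\delta,h}$, $K=-h^2\Delta_\Gamma$ and $\tilde u=J_\Ou^{1/2}u$. By~\eqref{e:normalcoord},
\[
J_\Ou^{1/2}h^2\Delta_\Ou J_\Ou^{-1/2}=(h\partial_y)^2-K(y),
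\]
where $K(y)$ is tangential and $K(y)-K=O(y+h^2)$ from $L^2(\Gamma)$ to $H_h^{-2}(\Gamma)$. Hence $X(K(y)-K)=O(y+h^2)$ on $L^2(\Gamma)$. The function $U(s)=X\tilde u(hs,\cdot)$ satisfies $U(0)=X\gamma u$ and
\[
U''+(1-K)U=X\big[(K(y)-K)\tilde u+J_\Ou^{1/2}(h^2\Delta_\Ou+1)u\big]_{y=hs}.
\]
Apply~\eqref{e:ode} to the coefficients of $U$ in an eigenbasis of $K$ and sum. This yields
\[
h\|X\gamma u\|^2\le(2C_0s_0^{-1}+C'_{s_0}h^2)\|u\|^2_{L^2(D)}+C'_{s_0}\|(h^2\Delta_\Ou+1)u\|^2_{L^2(D)}.
\]
Now take $s_0$ large and then $h_0$ small.
\end{proof}

\section{Microlocal description of the interface operator}\label{s:interface}

Put
\[
q_\Ou=(|\xi|_{\Ou,y}^2-1)^{1/2},\qquad q_\I=(|\xi|^2_{\I,y}+1)^{1/2},\qquad
\cE_\delta=\{|\xi|_\Ou^2>1+\delta\},\qquad\Sigma=\{p=1\}.
\]
The functions $q_\bullet$ and all $y$-derivatives below are evaluated at $y=0$. The sets $\cE_\delta$ include fiber infinity, and $\cE:=\cE_0$. By~\eqref{e:p}, $\Sigma\subset\cE_\delta$ if $\delta<\min\beta^2$.

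\subsection{Poisson parametrices}
The construction in the next lemma is standard; see~\cite[\S4]{FG}, \cite[\S5]{CdV25} and~\cite{Han}. We recall it in order to identify the subprincipal term.

\begin{lem}\label{l:poisson}
For each $\delta>0$ there are operators $G_\bullet(h):C^\infty(\Gamma)\to C^\infty(\overline{\Omega_\bullet})$, with values supported in the collars, and $T_\bullet\in\Psi^1_h$, such that $G=(G_\I,G_\Ou)$ and $T=T_\Ou-T_\I$ have the following properties.
\begin{enumerate}
\item[(a)] $\gamma G_\bullet=I$, $h\partial_{\nu_\Ou}G_\Ou=T_\Ou$ and $h\beta\partial_{\nu_\I}G_\I=T_\I$. In particular $h[Gf]=Tf$.
\item[(b)] $G$ and $h\partial_hG$ are $O(h^{1/2})$ from $L^2(\Gamma)$ to $\cH$, and $\psi G\equiv0$ for $\psi\in C_c^\infty(\R^d\setminus\Gamma)$.
\item[(c)] $(h^2\Delta_\I-1)G_\I\equiv0$, and $(h^2\Delta_\Ou+1)G_\Ou Y\equiv0$ for $Y\in\Psi_h^0$ with $\WF(Y)\subset\cE_\delta$.
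\item[(d)] Microlocally on $\cE_\delta$, the operator $T$ is self-adjoint, is unchanged when $\delta$ is decreased, and satisfies
\[
\sigma(T)=q_\Ou-\beta q_\I,\qquad
\sub T=\tfrac12\big(\partial_y\log(J_\Ou q_\Ou)-\beta\,\partial_y\log(J_\I q_\I)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Work in a chart of $\Gamma$, on one side, and omit the subscript $\bullet$. Put $y=hs$, expand the coefficients of~\eqref{e:normalcoord} in $y$, and look for a left symbol
\[
e^{-sq}\sum_{k\ge0}h^ka_k(s,x,\xi),\qquad a_0=1,\qquad a_k|_{s=0}=0\ \ (k\ge1).
\]
The equation in (c) becomes a sequence of equations $(-\partial_s^2+2q\partial_s)a_k=b_k$, where $b_k$ is a polynomial in $s$ determined by $a_0,\dots,a_{k-1}$. Each has a unique polynomial solution vanishing at $s=0$. By induction, the coefficient of $s^l$ in $a_k$ is a symbol of order $l-k$. On the exterior side this is valid on $\cE_{\delta/2}$. Outside $\cE_\delta$ we modify $q_\Ou$ to a positive symbol and cut off the $a_k$ with $k\ge1$.

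Sum the series, quantize, cut off to the collar, and patch the charts with a partition of unity. The resulting tangential symbols are $O(e^{-cs})$ in $S^0$, and so are their images under $s\partial_s$. For $s\ge1$ they are $O(e^{-cs})$ in $S^{-\infty}$, with all $s$-derivatives. Since $dy=h\,ds$, this gives (a)--(c).

Apply~\eqref{e:green} to $GYf$ and $G'Y'f'$, where $G'$, $T'$ come from any such construction with $\delta'\le\delta$, and $Y,Y'$ have wavefront sets in $\cE_\delta$. We obtain $Y'^*(T'^*-T)Y\equiv0$, which proves the first two claims in (d).

Since $\sigma(T)$ and $\sub T$ are real, $\sub T$ is the real part of the coefficient of $h$ in a left symbol of $T$. Tangential derivatives contribute only imaginary terms to $b_1$, so
\[
(-\partial_s^2+2q\partial_s)\Re a_1=-q\,\partial_y\log J-2sq\,\partial_yq.
\]
Hence $\Re a_1=-\frac s2\partial_y\log(Jq)-\frac{s^2}2\partial_yq$. As $h\partial_{\nu}=-\partial_s$, the formulas in (d) follow.
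\end{proof}

For real $\lambda>0$ let $\Lambda_\I(\lambda)f=\beta\partial_{\nu_\I}u$, where $(\Delta_\I-\lambda^2)u=0$ and $\gamma u=f$. The Dirichlet inverse of $\lambda^2-\Delta_\I$ is bounded from $L^2$ to $H^2$ uniformly in $\lambda$. With $h=1/\lambda$, it follows that $h\Lambda_\I(\lambda)\equiv T_\I$ and
\begin{equation}\label{e:interior}
\|u-G_\I\gamma u\|_{H^2(\Omega_\I)}\le C\|(\Delta_\I-\lambda^2)u\|+O(\lambda^{-\infty})\|\gamma u\|,\qquad u\in H^2(\Omega_\I).
\end{equation}

\subsection{Reduction to an operator independent of the frequency}
On $\cE$ we have
\begin{equation}\label{e:factor}
q_\Ou-\beta q_\I=\frac{(1+\beta^2)(p+1)}{q_\Ou+\beta q_\I}\,(p-1).
\end{equation}
Thus $T$ is elliptic on $\cE_\delta\setminus\Sigma$, including at fiber infinity. From now on $\delta<\min\beta^2$.

\begin{lem}\label{l:normal}
There are a classical self-adjoint operator $A$ of order one with principal symbol $p$, an everywhere elliptic $E=E(h)\in\Psi^0_h$, and a neighborhood $U\subset\cE_\delta$ of $\Sigma$, such that
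\[
E^*TE=hA-1\quad\text{microlocally on }U.
\]
On $\Sigma$,
\begin{equation}\label{e:subA}
\sub A=\frac{q_\Ou}{2(1+\beta^2)}\big(\partial_y\log(J_\Ou q_\Ou)-\beta\,\partial_y\log(J_\I q_\I)\big).
\end{equation}
If $(g_\I,\rho_\I)$ depends smoothly on a parameter, so does $A$.
\end{lem}

\begin{proof}
Let $U=\{|p-1|<\e\}$ with $\overline U\subset\cE_\delta$. By~\eqref{e:factor} there is a positive symbol $b_0$, equal to $1$ for large $\xi$, with $b_0^2\sigma(T)=p-1$ near $\overline U$. Let $E_1=\Op_h(b_0)$, and let $A_1$ be self-adjoint with principal symbol $p$. Suppose that for some $k\ge1$,
\[
E_k^*TE_k-(hA_k-1)=h^kR_k\quad\text{microlocally near }\overline U,\qquad R_k\in\Psi_h^0.
\]
The symbol $r=\sigma(R_k)$ is real near $\overline U$, by Lemma~\ref{l:poisson}(d). Let $a$ be the function homogeneous of degree $1-k$ which equals $r$ on $\Sigma$. Then $a-r=2(p-1)b$ near $\overline U$ for a real $b\in C_c^\infty(T^*\Gamma)$. Put $E_{k+1}=E_k(1+h^k\Op_h(b))$, and obtain $A_{k+1}$ by adding to $A_k$ a classical self-adjoint operator of order $1-k$ with principal symbol $a$. The coefficient of $h^k$ in the new error is $r+2(p-1)b-a=0$. Asymptotic summation gives $E$ and $A$, and every step can be carried out smoothly in a parameter.

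Since $b_0$ is real and $\sigma(T)=0$ on $\Sigma$, we have $\sub(E^*TE)=b_0^2\sub T$ there. On $\Sigma$ we also have $q_\Ou=\beta q_\I$, so $b_0^2=q_\Ou/(1+\beta^2)$. This proves~\eqref{e:subA}.
\end{proof}

\section{Surface and bulk quasimodes}\label{s:quasi}

Let $\phi_j$ be orthonormal eigenfunctions of $A$, with $A\phi_j=\mu_j\phi_j$. We first extend them to approximate eigenfunctions of $P$.

\begin{lem}\label{l:ej}
For large $j$ there are $e_j\in\cD$, supported in the collars, such that
\[
\gamma e_j=E(\mu_j^{-1})\phi_j,\qquad\|(P-\mu_j^2)e_j\|+\|\psi e_j\|=O(\mu_j^{-\infty})\quad\text{for }\psi\in C_c^\infty(\R^d\setminus\Gamma).
\]
For large $\lambda$ let $V_\lambda$ be the span of the $e_j$ with $|\mu_j-\lambda|\le1$. If $v=\sum\alpha_je_j\in V_\lambda$ and $|\alpha|^2=\sum|\alpha_j|^2$, then
\begin{equation}\label{e:riesz}
C^{-1}|\alpha|\le\|\gamma v\|\le C|\alpha|,\qquad C^{-1}\lambda^{-2}|\alpha|\le\|v\|\le C\lambda^{-1/2}|\alpha|.
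\end{equation}
\end{lem}

\begin{proof}
Let $h=1/\mu_j$ and $\tilde e_j=GE\phi_j$. Since $\phi_j$ is microlocalized on $\Sigma$, Lemmas~\ref{l:poisson} and~\ref{l:normal} show that $(P-\mu_j^2)\tilde e_j$, computed on each side, and $[\tilde e_j]=h^{-1}TE\phi_j$ are negligible in $C^\infty$. We obtain $e_j$ by adding $y[\tilde e_j]$, cut off to the collar, to the exterior component.

For a $C^1$ family $F(s)$ of bounded operators,
\[
\sum\alpha_jF(\mu_j)\phi_j=F(\lambda-1)\sum\alpha_j\phi_j+\int_{\lambda-1}^{\lambda+1}F'(s)\sum_{\mu_j>s}\alpha_j\phi_j\,ds,
\]
and the integral has norm at most $2|\alpha|\sup\|F'\|$. Take first $F(s)=E(1/s)$, which is uniformly bounded and invertible with $F'=O(\lambda^{-1})$. Then take $F(s)=G(1/s)E(1/s)$, for which $F$ and $F'$ are $O(\lambda^{-1/2})$. This proves all of~\eqref{e:riesz} except the lower bound on $\|v\|$. The upper bound, applied also to the coefficients $\mu_j^2\alpha_j$, and~\eqref{e:graph} give $\|v\|_{H^2}\le C\lambda^2|\alpha|$. The remaining bound now follows from $\|\gamma v\|^2\le C\|v\|\|v\|_{H^2}$.
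\end{proof}

\begin{defn}
A \emph{quasimode} is a sequence of real frequencies $\lambda=1/h\to\infty$ together with functions $u\in\cD$, supported in $B$, such that $\|u\|$ is tempered and $(P-\lambda^2)u\equiv0$. It is a \emph{bulk quasimode} if $Y\gamma u\equiv0$ for all $Y\in\Psi_h^0$ with $\WF(Y)\subset\cE$.
\end{defn}

No lower bound on $\|u\|$ is imposed. By~\eqref{e:graph}, a quasimode is tempered in $H^2$ and its trace is tempered in $H^{3/2}$. If $w$ is a bulk quasimode and $\chi\in C_c^\infty(\R)$ equals $1$ near $[0,1]$, then $I-\chi(-h^2\Delta_\Gamma)$ has wavefront set in $\cE$. Hence
\begin{equation}\label{e:bulk}
\gamma w\equiv\chi(-h^2\Delta_\Gamma)\gamma w\ \text{ in }H^1(\Gamma),\qquad\gamma w\equiv X_{\delta,h}\gamma w\ \text{ for every }\delta>0.
\end{equation}

\begin{lem}\label{l:split}
Every quasimode can be written as $u=v+w$, where $w$ is a bulk quasimode and $v=\sum\alpha_je_j\in V_\lambda$ satisfies
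\begin{equation}\label{e:coeff}
\sum|\mu_j-\lambda|^2|\alpha_j|^2=O(\lambda^{-\infty}).
\end{equation}
\end{lem}

\begin{proof}
Put $f=\gamma u$. Let $Y\in\Psi^0_h$ have wavefront set in $\cE$, and use Lemma~\ref{l:poisson} with $\delta$ so small that $\WF(Y)\subset\cE_\delta$. Applying~\eqref{e:green} to $u$ and $GY^*\varphi$, for $\varphi\in C^\infty(\Gamma)$, gives $|\langle f,TY^*\varphi\rangle|=O(h^\infty)\|\varphi\|$. So $YTf\equiv YT^*f\equiv0$. By the ellipticity of $T$,
\begin{equation}\label{e:offSigma}
Yf\equiv0\quad\text{whenever }\WF(Y)\subset\cE\setminus\Sigma.
\end{equation}

Choose $Z\in\Psi_h^0$ with $\WF(Z)\subset U$ and $Z=I$ microlocally near $\Sigma$. Then $TZf=ZTf+[T,Z]f\equiv0$. By Lemma~\ref{l:normal}, $g=E^{-1}Zf$ satisfies $(A-\lambda)g\equiv0$. Let $\alpha_j=\langle g,\phi_j\rangle$ for $|\mu_j-\lambda|\le1$. Then~\eqref{e:coeff} holds and $g\equiv\sum\alpha_j\phi_j$. The sum has $O(\lambda^{d-1})$ terms, so~\eqref{e:coeff} shows that $v=\sum\alpha_je_j$ is a quasimode. Since $\|E(\mu_j^{-1})-E(h)\|\le C|\mu_j-\lambda|$, it also shows that $\gamma v\equiv E(h)g=Zf$. Therefore $w=u-v$ is a quasimode with $\gamma w\equiv(I-Z)f$, and it is a bulk quasimode by~\eqref{e:offSigma}.
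\end{proof}

\section{Proofs of Theorems~\ref{t:nontrap} and~\ref{t:generic}}\label{s:proofs}

Both theorems are proved by verifying the separation condition
\begin{equation}\label{S}\tag{S}
\text{every bulk quasimode with frequencies in $\spec A$ is negligible.}
\end{equation}

\subsection{From quasimodes to resonant states}

\begin{prop}\label{p:main}
Condition~\eqref{S} implies~\eqref{W}.
\end{prop}

\begin{proof}
\emph{Step 1: splitting the operator.} Let $\lambda\in\spec A$ be large, and let $\Pi$ be the orthogonal projector onto $V_\lambda$. Define $L:V_\lambda\to V_\lambda$ by $Le_j=\mu_j^2e_j$, and let $P'=(I-\Pi)P_\theta$ act on $V_\lambda^\perp$ with domain $\cD\cap V_\lambda^\perp$. By Lemma~\ref{l:ej}, $\|(P_\theta-L)\Pi\|$ is negligible and
\begin{equation}\label{e:Lres}
\|(L-z)^{-1}\|\le C\lambda^2\dist(z,\{\mu_j^2\})^{-1}.
\end{equation}
For $u\in\cD\cap V_\lambda^\perp$ and $v\in V_\lambda$ we have $\langle P_\theta u,v\rangle=\langle u,Pv\rangle=\langle u,(P-L)v\rangle$, because $P_\theta=P$ on $\supp v$. Hence
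\begin{equation}\label{e:block}
P_\theta=L\oplus P'+O(\lambda^{-\infty})_{\cH\to\cH}.
\end{equation}
The error has finite rank, so $P'-\lambda^2$ is Fredholm of index zero.

We claim that, for some $N\ge1$, $P'-\lambda^2$ has an inverse of norm at most $\lambda^N$ for all large $\lambda\in\spec A$. If not, along a sequence in $\spec A$ there are unit vectors $u\in\cD\cap V_\lambda^\perp$ with $(P'-\lambda^2)u\equiv0$. By~\eqref{e:block} and Lemma~\ref{l:far}, $u\equiv\chi u$ and $\chi u$ is a quasimode. By Lemma~\ref{l:split} and~\eqref{S}, $u\equiv v$ for some $v\in V_\lambda$, which is impossible for a unit vector orthogonal to $V_\lambda$. This proves the claim, and a Neumann series gives
\begin{equation}\label{e:Pprime}
\|(P'-z)^{-1}\|\le2\lambda^N\quad\text{for }z\in\mathcal B_\lambda:=\{|z-\lambda^2|\le\tfrac12\lambda^{-N}\}.
\end{equation}

\emph{Step 2: locating the resonances.} We group the frequencies into clusters, as in~\cite{St99}. For $K\ge K_0:=N+d$, let $\cU_K$ be the union of the open discs with centers $\mu_j^2$ and radii $\mu_j^{-K}$, over all $\mu_j\ge1$. If $\lambda\in\spec A$ is large, the component $\mathcal C$ of $\cU_K$ containing $\lambda^2$ has diameter $O(\lambda^{d-1-K})$, so its closure lies in $\mathcal B_\lambda$.

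On $\mathcal B_\lambda\setminus\cU_K$, the resolvent of $L\oplus P'$ is tempered by~\eqref{e:Lres} and~\eqref{e:Pprime}. By~\eqref{e:block}, once $\lambda$ is large depending on $K$, the operator $P_\theta$ has no eigenvalue in that set, and the two resolvents differ there by a negligible amount in norm. Integrating over $\partial\mathcal C$, we find that the two Riesz projectors are at distance less than one, so they have the same rank. Thus $\mathcal C$ contains as many eigenvalues of $P_\theta$ as points $\mu_j^2$, both counted with multiplicity.

Start from a sufficiently distant component of $\cU_{K_0}$, and let $j_0$ be the least index with $\mu_{j_0}^2$ in it. List the eigenvalues of $P_\theta$ in this and all later components, by increasing real part, as $\lambda_j^2$, $j\ge j_0$, where $\Re\lambda_j>0$. Distinct components of $\cU_K$ have disjoint projections to the real axis. So for every $K\ge K_0$ and all large $j$, the points $\lambda_j^2$ and $\mu_j^2$ lie in the same component of $\cU_K$. Therefore $\lambda_j=\mu_j+O(\mu_j^{-\infty})=\mu_j+O(j^{-\infty})$.

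\emph{Step 3: the resonant states.} Let $u$ be any normalized eigenfunction of $P_\theta$ with eigenvalue $\lambda_j^2$, and take $\lambda=\mu_j$. By~\eqref{e:block}, $(P'-\lambda_j^2)(I-\Pi)u\equiv0$. By~\eqref{e:Pprime}, $(I-\Pi)u\equiv0$, and this also holds in $H^2$ by~\eqref{e:block} and~\eqref{e:graph}. Lemma~\ref{l:ej}, applied to $\Pi u$, now gives $\|\gamma u\|\ge c\lambda^{1/2}$ and $\psi u\equiv0$ for $\psi\in C_c^\infty(\R^d\setminus\Gamma)$. Step 1 is valid for any scaling ball $B_1$, so we may assume that $\supp\psi\subset B_1$. Hence the resonant states satisfy~\eqref{e:local} and~\eqref{e:skin}.

\emph{Step 4: maximality.} Let $\lambda'$ run through any surface plasmon, and put $\lambda=1/h=\Re\lambda'$. Choose resonant states $u$ with $\|\gamma u\|=1$. By~\eqref{e:skin} and~\eqref{e:interior}, $\|u\|_{L^2(B)}\le Ch^{1/2}$. By~\eqref{e:local} and interior elliptic regularity, $\chi u$ is a quasimode, with $\chi$ as in Lemma~\ref{l:far}. Lemma~\ref{l:trace} with small $\e$ provides $\delta>0$ such that, for large $\lambda$,
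\begin{equation}\label{e:half}
\|X_{\delta,h}\gamma u\|\le\tfrac12.
\end{equation}
Write $\chi u=v+w$ as in Lemma~\ref{l:split}. By~\eqref{e:bulk}, $(I-X_{\delta,h})\gamma v\equiv(I-X_{\delta,h})\gamma u$, so $\|\gamma v\|\ge\frac12$ for large $\lambda$. Then~\eqref{e:riesz} and~\eqref{e:coeff} show that $\dist(\lambda',\spec A)$ is negligible. Thus $\lambda'^2\in\cU_{K_0}$ for large $\lambda$, and $\lambda'$ is one of the $\lambda_j$.
\end{proof}

\subsection{Non-trapping cavities}
When $(\Omega_\Ou,g_\Ou)$ is non-trapping we use three facts from~\cite{FG}, stated here in our notation.
\begin{enumerate}
\item[(F1)] For each $M>0$, every sequence of resonances with $\Re\lambda\to\infty$ and $\Im\lambda\ge-M$ is a surface plasmon~\cite[Theorems 1.12 and 1.13, Lemma 5.10]{FG}.
\item[(F2)] For large real $\lambda$, the outgoing Dirichlet resolvent $R_\Ou(\lambda)$ of $-\Delta_\Ou$ has tempered norm from $L^2(D)$ to $H^2(D)$~\cite[(3.1)]{FG}.
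\item[(F3)] Let $Z$ be as in the proof of Lemma~\ref{l:split}. For large real $\lambda=1/h$, every outgoing solution of $(\Delta_\Ou+\lambda^2)v=0$ satisfies~\cite[Lemma 5.6]{FG}
\[
\|v\|_{L^2(D)}+\|\gamma v\|_{H_h^{3/2}}\le C\big(h\|\partial_{\nu_\Ou}v-\Lambda_\I(\lambda)\gamma v\|_{H_h^{1/2}}+\|Z\gamma v\|_{H_h^{3/2}}\big).
\]
\end{enumerate}
We also note that, for any cavity, \eqref{e:interior} and the condition $[w]=0$ give
\begin{equation}\label{e:robin}
\partial_{\nu_\Ou}w_\Ou\equiv\Lambda_\I(\lambda)\gamma w\quad\text{in }H^{1/2}(\Gamma)
\end{equation}
for every quasimode $w$.

\begin{proof}[Proof of Theorem~\ref{t:nontrap}]
Let $w$ be a bulk quasimode, and put $v=w_\Ou+R_\Ou(\lambda)(\Delta_\Ou+\lambda^2)w_\Ou$. This is an outgoing solution with $\gamma v=\gamma w$, and $v\equiv w_\Ou$ in $H^2(D)$ by (F2). The right-hand side of (F3) is negligible, by~\eqref{e:robin} and because $\WF(Z)$ is a compact subset of $\cE\cap T^*\Gamma$. So $w_\Ou$ and $\gamma w$ are negligible, and then $w_\I$ is negligible by~\eqref{e:interior}. This proves~\eqref{S}, and hence~\eqref{W}. The last assertion follows from (F1) and maximality.
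\end{proof}

\subsection{Arbitrary cavities}
We now assume the hypotheses of Theorem~\ref{t:generic}. It is enough to consider $t$ in a compact interval $I_0$, and all constants below are uniform on $I_0$. Note that $L^2(\Gamma)$ and $\Delta_\Gamma$ do not depend on $t$.

We first show that the plasmon frequencies move quickly. Since $\partial_tp>0$, G\aa rding's inequality gives $cA-C\le\partial_tA\le C(A+C)$ as quadratic forms. Thus $e^{-ct}(A-C/c)$ is non-decreasing in $t$ and $e^{-Ct}(A+C)$ is non-increasing. By the min-max principle the same holds with $\mu_j(t)$ in place of $A$. So $\mu_j$ is Lipschitz and, with new constants,
\begin{equation}\label{e:fast}
c\mu_j\le\mu_j'\le C\mu_j\quad\text{almost everywhere on }\{\mu_j\ge C\}.
\end{equation}
For a large integer $\ell$, the set
\[
I_{j,\ell}=\{t\in I_0:\ell\le\mu_j(t)\le\ell+1\}
\]
is therefore an interval. It is non-empty for $O(\ell^{d-1})$ values of $j$.

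Next we introduce the auxiliary problem. Let $\delta\in(0,1]$, to be chosen, and $X=X_{\delta,1/\ell}$. Write $\Lambda_{\I,t}$ for the interior Dirichlet-to-Neumann map at parameter $t$, and put
\[
Q_t=X\Lambda_{\I,t}(\mu_j(t))X,\qquad t\in I_{j,\ell}.
\]
Let $H_t$, which depends also on $j$ and $\ell$, be the self-adjoint operator on $L^2(D,dm_\Ou)$ defined by the form
\[
\mathfrak h_t(u,\tilde u)=\int_D\langle\nabla u,\nabla\tilde u\rangle_{g_\Ou}\,dm_\Ou-\langle Q_t\gamma u,\gamma\tilde u\rangle
\quad\text{on }\{u\in H^1(D):u|_{\partial B}=0\}.
\]

\begin{lem}\label{l:slow}
One can choose $\delta$ so that, for all large $\ell$ and all $N\ge1$, the set
\[
\cZ_{N,\ell}=\bigcup_j\{t\in I_{j,\ell}:\dist(\mu_j(t)^2,\spec H_t)\le\ell^{-N}\}
\]
is a union of $O(\ell^{2d-1})$ intervals of length at most $\ell^{-N}$.
\end{lem}

\begin{proof}
We have
\[
\langle\Lambda_{\I,t}(\lambda)f,f\rangle=\min_{\gamma u=f}\int_{\Omega_\I}\big(|\nabla u|^2_{g_\I}+\lambda^2|u|^2\big)\,dm_\I.
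\]
For $f$ in the range of $X$ and $\lambda\le\ell+1$, the test function $(1-\ell y)_+f(x)$ shows that this is at most $C\ell\|f\|^2$. By~\eqref{e:fast}, the integrands for $(t,\mu_j(t))$ and $(t',\mu_j(t'))$ differ by a factor between $e^{-C|t-t'|}$ and $e^{C|t-t'|}$, and hence so do the minima. Thus
\begin{equation}\label{e:Q}
0\le Q_t\le C_1\ell,\qquad\|Q_t-Q_{t'}\|\le C_1\ell|t-t'|,
\end{equation}
where $C_1$ is independent of $\delta\in(0,1]$. Together with $\|\gamma u\|^2\le C\|u\|\|u\|_{H^1}$, this gives
\begin{equation}\label{e:coercive}
\|u\|^2_{H^1(D)}\le C\big(\mathfrak h_t(u,u)+C\ell^2\|u\|^2\big).
\end{equation}
By the min-max principle, the eigenvalues $\omega_1(t)\le\omega_2(t)\le\cdots$ of $H_t$ are Lipschitz functions. On a subspace of codimension $O(\ell^{d-1})$ the boundary term in $\mathfrak h_t$ vanishes for all $t$. Hence $\omega_k(t)>(\ell+1)^2+1$ for all $t\in I_{j,\ell}$ once $k>C\ell^d$.

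Fix $j,k$ and put $F=\mu_j^2-\omega_k$. Let $t$ be a point where $\omega_k$ is differentiable and $|F(t)|<1$. Take $t'\to t$ and normalized eigenfunctions $u_{t'}$ of $H_{t'}$ with eigenvalue $\omega_k(t')$. By~\eqref{e:coercive}, a subsequence converges weakly in $H^1$, strongly in $L^2(D)$, and with traces converging in $L^2(\Gamma)$. Its limit $u$ is a normalized eigenfunction of $H_t$ with eigenvalue $\omega_k(t)$. From
\[
(\omega_k(t')-\omega_k(t))\langle u_{t'},u\rangle=-\langle(Q_{t'}-Q_t)X\gamma u_{t'},X\gamma u\rangle
\]
and~\eqref{e:Q} we get $|\omega_k'(t)|\le C_1\ell\|X\gamma u\|^2$.

The Neumann data $Q_t\gamma u$ of $u$ are smooth, so $u\in H^2(D)$. Also $\|(\ell^{-2}\Delta_\Ou+1)u\|=O(\ell^{-1})$. Given $\e$, choose $\delta$ as in Lemma~\ref{l:trace}. Then $\|X\gamma u\|^2\le2\e\ell$ for large $\ell$, so
\[
|\omega_k'(t)|\le2C_1\e\ell^2.
\]
On the other hand, $(\mu_j^2)'\ge2c\ell^2$ by~\eqref{e:fast}. With $\e=c/(2C_1)$ we obtain $F'\ge c\ell^2\ge2$ almost everywhere on $\{|F|<1\}$. The Lipschitz function $\max(-1,\min(F,1))$ is therefore non-decreasing, and $\{|F|\le\ell^{-N}\}$ is an interval of length at most $\ell^{-N}$. There are $O(\ell^{d-1}\ell^d)$ relevant pairs $(j,k)$.
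\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
Let $\cZ_N$ be the set of $t$ which belong to $\cZ_{N,\ell}$ for infinitely many $\ell$. The series $\sum_\ell\ell^{2d-1-Ns}$ converges for $s>2d/N$, so $\cZ_N$ has Hausdorff dimension at most $2d/N$. Hence $\bigcap_N\cZ_N$ has dimension zero. By Proposition~\ref{p:main}, it suffices to prove~\eqref{S} when $t\notin\cZ_N$ for some $N$.

Let $w$ be a bulk quasimode with frequencies $\lambda=1/h=\mu_j(t)$, and let $\ell=\lfloor\lambda\rfloor$. Choose $\chi_1,\chi_2\in C_c^\infty((-\infty,1+\delta))$ with $\chi_1=1$ near $[0,1]$ and $\chi_2=1$ near $\supp\chi_1$. Put $Y_i=\chi_i(-h^2\Delta_\Gamma)$, so that $XY_i=Y_i$ for large $\lambda$. Since $h\Lambda_\I\equiv T_\I\in\Psi_h^1$, we have $\Lambda_\I Y_1\equiv Y_2\Lambda_\I Y_1$. Using~\eqref{e:bulk} and~\eqref{e:robin}, we find
\[
Q_t\gamma w\equiv X\Lambda_\I Y_1\gamma w\equiv\Lambda_\I Y_1\gamma w\equiv\Lambda_\I\gamma w\equiv\partial_{\nu_\Ou}w_\Ou.
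\]
Integration by parts now gives, for all $\varphi$ in the form domain,
\[
|\mathfrak h_t(w_\Ou,\varphi)-\lambda^2\langle w_\Ou,\varphi\rangle|=O(\lambda^{-\infty})\|\varphi\|_{H^1(D)}.
\]
For large $\lambda$ we have $t\notin\cZ_{N,\ell}$, so we may take $\varphi=(H_t-\lambda^2)^{-1}w_\Ou$. The left-hand side is then $\|w_\Ou\|^2$, while $\|\varphi\|_{H^1}\le C\ell^{N+1}\|w_\Ou\|$ by~\eqref{e:coercive}. Thus $w_\Ou\equiv0$. By interpolation $\gamma w\equiv0$, and then $w_\I\equiv0$ by~\eqref{e:interior}. This proves~\eqref{S}.
\end{proof}

\section{Counting the surface plasmons}\label{s:count}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Let $N_A(\lambda)=\#\{j:\mu_j\le\lambda\}$. With the constants~\eqref{e:c01}, $N_A$ satisfies~\eqref{e:sharp} by H\"ormander's theorem~\cite{Ho68}. If the periodic orbits of $p$ have measure zero, it satisfies~\eqref{e:twoterm} by the Duistermaat--Guillemin theorem~\cite{DG}, in the form given in~\cite[\S29.1]{Ho85}. By~\eqref{W},
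\[
N_A(\lambda-\lambda^{-1})-C\le N_\cS(\lambda)\le N_A(\lambda+\lambda^{-1})+C,
\]
so both expansions pass to $N_\cS$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:simple1} and~\ref{t:simple2}]
By~\eqref{e:dictionary}, $p$ is the dual norm of the metric $\frac n{n-1}|dx|^2$, and $\partial_tp>0$ when $n=tn_0$. In view of Theorems~\ref{t:nontrap}--\ref{t:count}, it remains to compute the constants and to treat the ball.

Let $k$ be the normal curvature of $\Gamma$ in the direction $\xi$, and let $\eta=\partial_\nu n/n$. Under a normal displacement of $\Gamma$ with unit outward speed, the logarithmic derivatives of the Euclidean area element, of $|\xi|^2$, and of $n$ are $\mathsf H$, $-2k$, and $\eta$. The level sets of $y$ move with normal speed $1$ in the exterior and $-n^{-1/2}$ in the interior. Moreover $J_\I\,dS$ is $n^{-1/2}$ times their Euclidean area element, and $q_\I^2=1+|\xi|^2/n$. On $\Sigma$ we have $|\xi|^2=q_\I^2=n/(n-1)$ and $q_\Ou^2=1/(n-1)$. Therefore, on $\Sigma$,
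\[
\partial_y\log(J_\Ou q_\Ou)=\mathsf H-nk,\qquad
\partial_y\log(J_\I q_\I)=n^{-1/2}\Big(-\mathsf H+\frac\eta2+\frac{2k+\eta}{2n}\Big),
\]
and~\eqref{e:subA} becomes
\[
\sub A=\frac1{2\sqrt{n-1}}\Big[\mathsf H-\Big(n-1+\frac1n\Big)k-\frac{\partial_\nu n}{2n^2}\Big].
\]
The fibers of $\{p\le1\}$ are balls of radius $\sqrt{n/(n-1)}$, over which $k$ has mean $\mathsf H/(d-1)$. So~\eqref{e:c01} reduces to~\eqref{e:constants}.

For a ball with constant $n$, each $\lambda_j$ has a resonant state whose trace is a spherical harmonic. By~\eqref{e:half} its degree is at least $c\Re\lambda_j$ for large $j$. By rotational symmetry, $N_\cS$ then jumps by at least $c(\Re\lambda_j)^{d-2}$ at $\Re\lambda_j$. This rules out~\eqref{e:twoterm}.
\end{proof}

\section{Destruction of surface plasmons by trapping}\label{s:counter}

In this section we prove Theorem~\ref{t:counter}.

\subsection{The coefficients}
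Let $b=2$ if $d$ is odd and $b=1$ if $d$ is even, and put
\[
W(y)=(y-10)^2-b.
\]
Let $\Omega_\I$ be the unit ball. Identify closed radial collars of $\Gamma$ in $\overline{\Omega_\Ou}$ and $\overline{\Omega_\I}$ with $[0,20]_y\times S^{d-1}$ and $[0,8]_y\times S^{d-1}$ respectively, so that $\Gamma=\{y=0\}$. In this section $y$ denotes these coordinates. Set
\[
w_\Ou=3,\quad a_\Ou=W+3,\qquad w_\I=1,\quad a_\I=W-1.
\]
Each $a_\bullet$ is at least $1$ on its collar. Let $m_\bullet\ge1$ solve $m''=\frac{(d-2)^2}4a_\bullet m$ with $m(0)=1$ and $m'(0)=0$. On the collars define $g_\bullet$ and $\rho_\bullet$ by
\[
g_\bullet=w_\bullet(dy^2+a_\bullet^{-1}g_{S^{d-1}}),\qquad\rho_\bullet\,d\!\vol_{g_\bullet}=w_\bullet m_\bullet^2\,dy\,d\omega.
\]
Extend them smoothly and with rotational symmetry, so that they are Euclidean near the origin and near infinity. Then $\beta^2=1/3$ and
\[
p^2=\tfrac14\big(a_\Ou(0)-a_\I(0)\big)|\xi|^2_{S^{d-1}}=|\xi|^2_{S^{d-1}},
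\]
so~\eqref{e:p} holds.

Every resonance has a resonant state which is a radial function times a normalized spherical harmonic $Y$, of some degree $\ell$. In the collars write it as $u_\Ou=m_\Ou^{-1}v(y)Y$ and $u_\I=m_\I^{-1}\tilde v(y)Y$, and put
\[
\kappa=\ell+\tfrac{d-2}2,\qquad\zeta=\lambda^2-\kappa^2.
\]
The choice of $m_\bullet$ gives $w_\bullet\Delta_\bullet(m_\bullet^{-1}fY)=m_\bullet^{-1}(f''-\kappa^2a_\bullet f)Y$. The equations and the transmission conditions thus become
\begin{equation}\label{e:radial}
v''=(\kappa^2W-3\zeta)v,\qquad\tilde v''=(\kappa^2W+\zeta)\tilde v,\qquad v(0)=\tilde v(0),\quad v'(0)=\tilde v'(0).
\end{equation}
The two equations coincide when $\zeta=0$.

In Lemmas~\ref{l:c1}--\ref{l:c3} we consider a sequence of such states belonging to a weak surface plasmon, normalized by $v(0)=1$. Then $\Im\zeta$ is negligible. By~\eqref{e:local} and elliptic regularity, so are $v$, $\kappa v$, $v'$ and $\tilde v$, $\kappa\tilde v$, $\tilde v'$, uniformly away from $y=0$.

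We use the following comparison principle. Suppose that $f''=Qf$ on an interval, where $\Re Q\ge Q_0\ge0$. Then $|f|''\ge Q_0|f|$ in the sense of distributions. So if $\Phi''\le Q_0\Phi$ and $|f|\le\Phi$ at the endpoints, then $|f|\le\Phi$ throughout.

\subsection{Localization forces an exponentially small detuning}

\begin{lem}\label{l:c1}
We have $\zeta=O(\kappa)$, so $\lambda=\kappa+O(1)$. On $[0,1]$, both $|v|$ and $|\tilde v|$ are at most $e^{-\kappa y}+O(\kappa^{-\infty})$. As functions of $s$, both $v(s/\kappa)$ and $\tilde v(s/\kappa)$ converge to $e^{-s\sqrt{W(0)}}$ in $C^1_{\rm loc}([0,\infty))$.
\end{lem}

\begin{proof}
If $\kappa=0$ then $v''=-3\lambda^2v$, and negligible Cauchy data at $y=1$ contradict $v(0)=1$. So we may assume $\kappa\ge\frac12$. Let
\[
F=|v'|^2-(\kappa^2W-3\Re\zeta)|v|^2,\qquad\tilde F=|\tilde v'|^2-(\kappa^2W+\Re\zeta)|\tilde v|^2.
\]
Then $F(0)-\tilde F(0)=4\Re\zeta$, and $F(1)$, $\tilde F(1)$ are negligible. On $[0,1]$ we have $F'=\kappa^2|W'||v|^2+O(|\Im\zeta||v||v'|)$, and likewise for $\tilde F$. The equation gives $\|v'\|\le C(\kappa+|\lambda|)\|v\|$ in $L^2(0,1)$, and similarly for $\tilde v$. Since $|W'|\ge18$ on $[0,1]$, integration yields
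\begin{equation}\label{e:rellich}
4\Re\zeta=(1+o(1))\kappa^2\int_0^1|W'||\tilde v|^2-(1+o(1))\kappa^2\int_0^1|W'||v|^2+o(1).
\end{equation}

Now $\Re(\kappa^2W+\zeta)=\kappa^2a_\I+\Re\lambda^2\ge\kappa^2$, so comparison gives $|\tilde v|\le e^{-\kappa y}+|\tilde v(1)|$ on $[0,1]$. By~\eqref{e:rellich}, $\Re\zeta\le C\kappa$. In particular $\kappa\to\infty$, and $\Re(\kappa^2W-3\zeta)\ge\kappa^2$ on $[0,1]$. Comparison now gives $|v|\le e^{-\kappa y}+|v(1)|$, and~\eqref{e:rellich} gives $\zeta=O(\kappa)$. The rescaled functions are bounded, so by~\eqref{e:radial} they are precompact in $C^1_{\rm loc}$. Any limit is a bounded solution of $f''=W(0)f$ with $f(0)=1$.
\end{proof}

Let $y_*=10-\sqrt b\in(8,9]$ be the first zero of $W$, and put
\[
S(y)=\int_0^y\sqrt W,\qquad S_*=S(y_*).
\]
Since $S(8)\ge8\sqrt2$ and $S_*-S(8)\le\sqrt3$, there is $y_1\in(0,8)$ with $S(y_1)=S_*/2$.

\begin{lem}\label{l:c2}
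We have $|\zeta|\le C\kappa^2e^{-\kappa S_*}$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:c1}, both potentials in~\eqref{e:radial} have real part at least $Q_0=\kappa^2W-C_0\kappa$. If $C_1$ is large, the functions $\Phi=e^{\pm(\kappa S(y)-C_1y)}$ satisfy $\Phi''\le Q_0\Phi$ on $[0,8]$ for large $\kappa$. Hence, for $f=|v|$ and for $f=|\tilde v|$,
\begin{equation}\label{e:agmon}
f(y)\le Ce^{-\kappa S(y)}+Ce^{-\kappa(S(8)-S(y))}f(8),\qquad0\le y\le8.
\end{equation}
We claim that in both cases
\begin{equation}\label{e:end}
f(8)\le Cf(y_1)+Ce^{-\kappa(S_*-S(8))}.
\end{equation}

For $\tilde v$, apply Green's formula on the ball bounded by a level set of $y$. Since $\Re\lambda^2>0$, it shows that $|\tilde v|/m_\I$ is non-increasing in $y$, which gives~\eqref{e:end}. For $v$, let $y_\kappa=y_*-O(\kappa^{-1})$ be the first zero of $Q_0$. On $[y_1,y_\kappa]$ the function $Q_0$ is non-negative and decreasing, so
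\[
\Phi(y)=|v(y_1)|+\exp\Big(-\int_y^{y_\kappa}\sqrt{Q_0}\Big)
\]
satisfies $\Phi''\le Q_0\Phi$. It dominates $|v|$ at both endpoints. Since $\sqrt{Q_0}\ge\kappa\sqrt W-C_0/\sqrt W$ and $W^{-1/2}$ is integrable up to $y_*$, we have $\int_8^{y_\kappa}\sqrt{Q_0}\ge\kappa(S_*-S(8))-C$. This proves~\eqref{e:end}.

By~\eqref{e:agmon}, $f(y_1)\le Ce^{-\kappa S_*/2}+o(1)f(8)$. Inserting this in~\eqref{e:end} gives $f(8)\le Ce^{-\kappa(S_*-S(8))}$. Then~\eqref{e:agmon} gives $f(y)\le Ce^{-\kappa S_*/2}$ for $|y-y_1|\le\kappa^{-1}$. By~\eqref{e:radial}, $v'(y_1)$ and $\tilde v'(y_1)$ are $O(\kappa e^{-\kappa S_*/2})$. Finally, \eqref{e:radial} also gives
\[
4\zeta\int_0^{y_1}v\tilde v=(v\tilde v'-v'\tilde v)(y_1)=O(\kappa e^{-\kappa S_*}),
\]
while $\kappa\int_0^{y_1}v\tilde v\to\frac12W(0)^{-1/2}$ by Lemma~\ref{l:c1} and dominated convergence.
\end{proof}

\subsection{Tunnelling into the well}

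\begin{lem}\label{l:c3}
The number $b\kappa$ is an odd integer for only finitely many terms of the sequence.
\end{lem}

\begin{proof}
Otherwise pass to a subsequence with $b\kappa=2k+1$. Let $\mathsf h_k$ be the $k$-th normalized Hermite function, positive near $+\infty$, and put $\varphi(y)=\kappa^{1/4}\mathsf h_k(\sqrt\kappa(10-y))$. Then $\varphi''=\kappa^2W\varphi$ and $\|\varphi\|_{L^2(\R)}=1$. Both $\varphi$ and $\varphi'$ are positive for $y<y_*$. The Plancherel--Rotach formula~\cite[Theorem 8.22.9]{Sz} implies
\[
\mathsf h_k\big(\sqrt{2k+1}\cosh\vartheta\big)\asymp k^{-1/4}\exp\Big(-\frac{2k+1}4(\sinh2\vartheta-2\vartheta)\Big),
\]
uniformly for $\vartheta$ in compact subsets of $(0,\infty)$. If $10-y=\sqrt b\cosh\vartheta$, then $S_*-S(y)=\frac b4(\sinh2\vartheta-2\vartheta)$. Hence
\begin{equation}\label{e:PR}
\varphi(y)\asymp e^{-\kappa(S_*-S(y))},\qquad0\le y\le1.
\end{equation}

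The Wronskian $\mathcal W=v\varphi'-v'\varphi$ satisfies $\mathcal W'=3\zeta v\varphi$. By Lemma~\ref{l:c1}, $\Re v'(0)\le-1$ for large $\kappa$, so $|\mathcal W(0)|\ge\varphi(0)+\varphi'(0)$. The functions $|\varphi|$ and $|\varphi'|$ are symmetric about $y=10$, and $v(20)$, $v'(20)$ are negligible. So $|\mathcal W(20)|\le\frac12|\mathcal W(0)|$ for large $\kappa$. It follows that
\[
\varphi(0)\le6|\zeta|\,\Big|\int_0^{20}v\varphi\Big|.
\]
The integral is negligible: on $[0,1]$ the function $v$ is bounded and~\eqref{e:PR} applies, and on $[1,20]$ the function $v$ is negligible. Lemma~\ref{l:c2} now gives $\varphi(0)=O(\kappa^{-\infty})e^{-\kappa S_*}$, contradicting~\eqref{e:PR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
If $d$ is odd, then $b\kappa=2\ell+d-2$ is always odd. By Lemma~\ref{l:c3} there is no weak surface plasmon.

Let $d$ be even and let $\cS$ be a weak surface plasmon. The operator $P_\theta$ is a direct sum of radial operators $P_{\theta,\ell}$, each repeated $d_\ell$ times, where $d_\ell$ is the dimension of the space of spherical harmonics of degree $\ell$. By Lemmas~\ref{l:c1} and~\ref{l:c3}, with finitely many exceptions, if $\lambda\in\cS$ and $\lambda^2$ is an eigenvalue of $P_{\theta,\ell}$, then $\kappa$ is even and $\lambda=\kappa+O(1)$.

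We claim that for large $\ell$ at most one eigenvalue of $P_{\theta,\ell}$, counted with algebraic multiplicity, arises in this way. The operator $P_{\theta,\ell}$ has one-dimensional eigenspaces. It is symmetric for the bilinear form $(f_1,f_2)=\int f_1f_2$, where the integral is taken with the radial measure continued along the scaling contour. Two distinct eigenvalues, or a Jordan block, would therefore give eigenfunctions $f_1,f_2$, possibly equal, with $(f_1,f_2)=0$.

Normalize $f_1$ and $f_2$ to equal $1$ on $\Gamma$. They are negligible in $L^2$ outside any fixed neighborhood of $\Gamma$. In $B$ this is~\eqref{e:local}. Beyond $B$ it follows from the identity $(1-\chi)u=R_{0,\theta}(\lambda)[\Delta,\chi]u$ for eigenfunctions of $P_\theta$, since $R_{0,\theta}(\lambda)$ remains tempered when $\Im\lambda$ is negligible. Lemma~\ref{l:c1} then gives
\[
\kappa\,(f_1,f_2)\longrightarrow\frac{w_\Ou+w_\I}{2\sqrt{W(0)}}\ne0
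\]
along any sequence of such $\ell\to\infty$. This proves the claim.

Consequently $N_\cS(\lambda)\le\sum d_\ell+O(1)$, where the sum is over those $\ell$ for which $\kappa$ is even and $\kappa\le\lambda+C$. Since $p$ is the dual norm of the round metric, $d_\ell\sim(d-1)c_0\ell^{d-2}$. The sum is therefore $(\frac12+o(1))c_0\lambda^{d-1}$.
\end{proof}

\end{document}
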